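\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Bounds for the finite $\FIN_k$ theorem]{Upper and lower bounds for the finite forms of Gowers' $c_0$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the numbers in the finite $\FIN_k$ Theorem, in every dimension, by $k$ iterations of the tower function applied to a Ramsey number. This puts the bound in the Grzegorczyk class $\E^5$, and in $\E^4$ when $k$ is fixed. The previous bounds, due to Tyros, were in $\E^7$ and $\E^6$. For fixed $k$ the class $\E^4$ is optimal for the multidimensional theorem. We also show that two colors and two blocks already require a tower of height $k-7$. For the approximate theorem with signs, which corresponds to the whole sphere of $c_0$, we lower the bound from $\E^7$ to $\E^4$ in all the variables.
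\end{abstract}
\maketitle

\section{Introduction}

Gowers \cite{Go} proved that a real-valued Lipschitz function on the unit sphere of $c_0$ is almost constant on the sphere of some infinite dimensional subspace. His paper contains two partition theorems: an exact one for the positive part of the sphere, and an approximate one for the whole sphere. We study how large the numbers in their finite forms are.

We identify $n$ with $\{0,\ldots,n-1\}$. Let $\FIN_k(n)$ be the set of functions $x:n\to\{0,\ldots,k\}$ that take the value $k$. Write $x<y$ if $\max\supp x<\min\supp y$, and call $x_0<\dots<x_{m-1}$ a \emph{block sequence}. The \emph{tetris} operation is $(Tx)(i)=\max\{x(i)-1,0\}$, and the \emph{combinatorial space} of a block sequence is
\[
\langle x_i\rangle_{i<m}=\Big\{\sum_{i<m}T^{l_i}x_i:\ 0\le l_i\le k,\ \min_i l_i=0\Big\}.
\]
For $X\subseteq\FIN_k(n)$, let $X^{[d]}$ be the set of block sequences of length $d$ in $X$. The finite $\FIN_k$ Theorem says that, if $n$ is large enough, then every $r$-coloring of $\FIN_k(n)^{[d]}$ is constant on $(\langle x_i\rangle_{i<m})^{[d]}$ for some block sequence $(x_i)_{i<m}$. Let $g_{k,d}(m,r)$ be the least such $n$, and put $g_k=g_{k,1}$. Thus $g_1$ and $g_{1,d}$ are the numbers in the finite forms of Hindman's Theorem and of the Milliken--Taylor Theorem.

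Bounds are measured in the Ackermann hierarchy, $f_1(x)=2x$ and $f_{i+1}(x)=f_i^{(x)}(1)$, where $f^{(x)}$ is the $x$-th iterate of $f$. So $f_2(x)=2^x$, and $f_3(x)$ is a tower of $x$ twos. For $i\ge2$, a function has an upper bound in the Grzegorczyk class $\E^{i+1}$ exactly when it is bounded by a fixed iterate of $f_i$ applied to the largest argument.

Ojeda-Aristizabal \cite{OA} gave an inductive proof of the finite theorem, with the bound
\[
g_k(m,2)\le f_{2k+2}\big(f_4(6m-2)\big).
\]
Tyros \cite{Ty} obtained a primitive recursive bound for $g_k(m,r)$, in the class $\E^7$. He applies the Milliken--Taylor Theorem once for each level, with a bound in $\E^6$, so for fixed $k$ his bound is in $\E^6$. For $k=d=1$ a bound in $\E^4$ is known \cite[Proposition 2.19]{DK}. It combines Ramsey's Theorem with Taylor's bound for the disjoint unions theorem \cite{Ta}, and is a tower whose height is itself a tower. These are the best bounds we know of.

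Let $R_s(m,r)$ be the least $n$ such that every $r$-coloring of the $s$-element subsets of $n$ has a homogeneous set of size $m$. Our main result is the following.

\begin{thm}\label{main}
For all $k,d\ge1$, $m>d$ and $r\ge2$,
\[
g_{k,d}(m,r)\le f_3^{(k)}\big(3k\,R_{kd}(km,r)\big).
\]
\end{thm}

\begin{cor}\label{classes}
For the same range of parameters, $g_1(m,r)\le f_3(3rm)$ and
\[
g_{k,d}(m,r)\le f_3^{(k+1)}\big(C(km+r)\big),
\]
where $C$ is an absolute constant. Hence $g_{k,d}(m,r)$ has a bound in $\E^5$ as a function of all four variables, and a bound in $\E^4$ for each fixed $k$.
\end{cor}

The problem of finding lower bounds, and of making them grow with $k$, is raised at the end of \cite{OA}. We prove two.

\begin{thm}\label{lower}
\begin{itemize}
\item[(i)] If $m\ge kd$, then $g_{k,d}(m,r)\ge R_{kd}(m,r)$.
\item[(ii)] If $k\ge10$, then $g_k(2,2)>f_3(k-7)$.
\end{itemize}
\end{thm}

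By (i), for each fixed $k$ the class $\E^4$ is the lowest that contains a bound for $(d,m,r)\mapsto g_{k,d}(m,r)$. By (ii), $g_k(2,2)$ has no bound in $\E^3$. We do not know whether $g_k(m,r)$ has a bound in $\E^4$ when $k$ is also a variable. We can prove such a bound for the approximate theorem with signs. Its numbers $g^{\pm}_k(m,r)$ are defined in Section \ref{signed}, and Tyros \cite[Theorem 2]{Ty} bounded them in $\E^7$.

\begin{thm}\label{approx}
There is an absolute constant $C$ such that $g^{\pm}_k(m,r)\le f_3(m^{Ck}+Cr)$ for all $k\ge1$ and $m,r\ge2$.
\end{thm}

The proof of Theorem \ref{main} makes the coloring insensitive to one level at a time, using vectors shaped like staircases. This plan is due to Tyros \cite{Ty}, who followed Shelah \cite{Sh}. The saving comes from Lemma \ref{cube}, a cube lemma for ordered blocks with a doubly exponential bound. Iterating it, in the way Taylor \cite{Ta} iterates an unordered cube lemma, replaces the Milliken--Taylor Theorem in all dimensions at the cost of one tower. We also ask for insensitivity on one side only, so that Ramsey's Theorem is needed just once.

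Section \ref{proof} contains this argument, and in Section \ref{upper} we compute the bounds it gives. Theorem \ref{lower} is proved in Section \ref{lowersec} and Theorem \ref{approx} in Section \ref{signed}.

\section{The finite $\FIN_k$ Theorem}\label{proof}

For finite sets of natural numbers, $a<b$ means that each element of $a$ is smaller than each element of $b$. A \emph{block sequence of sets} is a sequence $b_0<\dots<b_{N-1}$ of nonempty sets. We call the elements of $q^n$ \emph{words} and regard the letter $0$ as a blank. To \emph{erase} a position is to change its letter to $0$. If $\mathbf b=(b_i)_{i<N}$ is a block sequence of subsets of $n$ and $w\in q^N$, then $\mathbf b[w]\in q^n$ is the word that equals $w(i)$ on $b_i$ and $0$ elsewhere.

The first lemma finds a set $a$ that absorbs each of many later sets, whatever is written to the right of the absorbed set. The counting step is the one in Szemer\'edi's cube lemma. The measure is chosen so that each new set falls between $a$ and the sets already found.

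\begin{lem}\label{cube}
Let $N\ge1$, $q,\rho\ge2$ and $n\ge\rho^{2(2q)^N}$. For every $\chi:\mathcal P(n)\times q^n\to\rho$ there is a block sequence $a<b_0<\dots<b_{N-1}$ of subsets of $n$ such that, for each $j<N$,
\begin{equation}\label{absorb}
\chi(a\cup b_j,\mathbf b[w])=\chi(a,\mathbf b[w])\quad\text{for all $w\in q^N$ vanishing on $\{0,\ldots,j\}$.}
\end{equation}
\end{lem}

\begin{proof}
Put $P=\rho^{q^{N-1}}$, $K_N=2P$, and $K_{t-1}=PK_t^2$ for $1\le t\le N$. Let $n_0=1$ and $n_t=K_1\cdots K_t$. Since $PK_t=(2P^2)^{2^{N-t}}$ and $2P^2\le\rho^{2q^N}$, we have $n_N\le(2P^2)^{2^N}\le n$.

For each interval $I$ of length $n_t$ we define a probability measure $\mu_I$ on the nonempty subsets of $I$. If $t=0$, it is concentrated on the set $I$. If $t\ge1$, cut $I$ into intervals $I^1<\dots<I^{K_t}$ of length $n_{t-1}$. Choose independently a set $s^l$ with law $\mu_{I^l}$ for each $l$, and a uniform index $i\in\{1,\ldots,K_t\}$. Then $\mu_I$ is the law of $s^1\cup\dots\cup s^i$.

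For $t=N,N-1,\ldots,0$ we construct an interval $I_t$ of length $n_t$, a possibly empty set $p_t<I_t$, a block sequence $b_t<\dots<b_{N-1}$ above $I_t$, and a family $\mathcal A_t$ of nonempty subsets of $I_t$, such that
\begin{itemize}
\item[(i)] $\mu_{I_t}(\mathcal A_t)\ge2P/K_t$;
\item[(ii)] for every $s\in\mathcal A_t$, the set $a=p_t\cup s$ satisfies \eqref{absorb} for all $j\ge t$.
\end{itemize}
Condition (ii) involves only the sets $b_t,\ldots,b_{N-1}$. We start with $I_N=n_N$, $p_N=\emptyset$, and all nonempty subsets of $I_N$.

Suppose that stage $t\ge1$ is complete. The \emph{profile} of $s\in\mathcal A_t$ is the list of the values $\chi(p_t\cup s,\mathbf b[w])$, where $w$ runs over the words in $q^N$ that vanish below $t$. There are at most $P$ profiles. So some $\mathcal B\subseteq\mathcal A_t$ has a single profile and measure at least $2/K_t$.

Take the random sets $s^1,\ldots,s^{K_t}$ from the definition of $\mu_{I_t}$. Let $E_i$ be the event that $s^1\cup\dots\cup s^i\in\mathcal B$, and let $X$ count the events $E_i$ that occur. Then $\mathbb EX=K_t\,\mu_{I_t}(\mathcal B)\ge2$, so $\mathbb E\binom X2\ge1$ by convexity. Hence there are $i<i'$ with
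\[
\Pr(E_i\cap E_{i'})\ge 2/K_t^2=2P/K_{t-1}.
\]
Fix values of the sets $s^l$, $l\ne i$, for which the conditional probability of $E_i\cap E_{i'}$ is at least this large. Put
\[
I_{t-1}=I_t^i,\qquad p_{t-1}=p_t\cup\bigcup_{l<i}s^l,\qquad b_{t-1}=\bigcup_{i<l\le i'}s^l,
\]
and let $\mathcal A_{t-1}$ be the set of values of $s^i$ for which both events occur. These sets are in the required order, and (i) holds. Let $s\in\mathcal A_{t-1}$ and $a=p_{t-1}\cup s$. Both $a\setminus p_t$ and $(a\cup b_{t-1})\setminus p_t$ belong to $\mathcal B$. As $\mathcal B\subseteq\mathcal A_t$, we have \eqref{absorb} for $j\ge t$. As the two profiles agree, we have it for $j=t-1$.

Finally, $\mathcal A_0$ is nonempty by (i), and we take $a=p_0\cup s$ with $s\in\mathcal A_0$.
\end{proof}

A position $j$ of a word $v$ is a \emph{repetition} if $v(j)\ne0$ and the last nonzero letter before position $j$ exists and equals $v(j)$.

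\begin{lem}\label{runs}
For all $M\ge1$ and $q,r\ge2$ there is an $n$ with the following property. For every $c:q^n\to r$ there is a block sequence $\mathbf s=(s_i)_{i<M}$ of subsets of $n$ such that, for all $v\in q^M$, erasing a repetition of $v$ does not change $c(\mathbf s[v])$.

The least such $n$, denoted $A(M,q,r)$, satisfies $A(1,q,r)=1$ and
\begin{equation}\label{Arec}
A(M+1,q,r)\le (r^q)^{2(2q)^N},\qquad\text{where }N=A(M,q,r^q).
\end{equation}
\end{lem}

\begin{proof}
A word of length one has no repetitions. For the inductive step, let $n$ be the right side of \eqref{Arec} and let $c:q^n\to r$. Define
\[
\chi(a,w)=\big(c(h1_a+w)\big)_{h<q}
\]
when $a<\supp w$, and define $\chi$ arbitrarily otherwise. Lemma \ref{cube}, with $\rho=r^q$, gives $a<b_0<\dots<b_{N-1}$. Apply the inductive hypothesis to the $r^q$-coloring $w\mapsto\chi(a,\mathbf b[w])$ of $q^N$. It gives subsets $t_1<\dots<t_M$ of $N$. Put $s_0=a$ and $s_i=\bigcup_{e\in t_i}b_e$ for $1\le i\le M$.

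Let $j$ be a repetition of $v\in q^{M+1}$, and let $i<j$ be the preceding nonzero position. If $i\ge1$, then erasing $j$ preserves the color by the choice of $t_1,\ldots,t_M$. Suppose that $i=0$, and let $h=v(0)=v(j)$. Then $\mathbf s[v]=h1_a+\mathbf b[w]$, where $t_j$ is an initial segment of $\supp w$ on which $w$ equals $h$. Let $e=\min t_j$, and let $w'$ be $w$ with $e$ erased. By \eqref{absorb},
\[
c(h1_a+\mathbf b[w])=c(h1_{a\cup b_e}+\mathbf b[w'])=c(h1_a+\mathbf b[w']).
\]
In this way we erase all of $t_j$, from left to right, without changing the color.
\end{proof}

We now turn to $\FIN_k$, with $k$ and $d$ fixed. If $\mathbf x=(x_i)_{i<N}$ is a block sequence in $\FIN_k(n)$, put
\[
\mathbf x(u)=\sum_{i<N}T^{k-u(i)}x_i\qquad(u\in\FIN_k(N)).
\]
This is a bijection from $\FIN_k(N)$ onto $\langle x_i\rangle_{i<N}$, and $u<u'$ if and only if $\mathbf x(u)<\mathbf x(u')$. We apply it coordinatewise to $d$-tuples. A coloring $c$ of $\FIN_k(n)^{[d]}$ then induces the coloring $c^{\mathbf x}(\mathbf u)=c(\mathbf x(\mathbf u))$ of $\FIN_k(N)^{[d]}$, and our goal is to make $c^{\mathbf x}$ constant. The same formula makes sense for every $u:N\to\{0,\ldots,k\}$, and it commutes with $T$ and with disjoint sums. Therefore
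\begin{equation}\label{compose}
(c^{\mathbf y})^{\mathbf z}=c^{\mathbf x},\qquad\text{where }x_i=\mathbf y(z_i).
\end{equation}

Let $\mathbf u=(u_e)_{e<d}\in\FIN_k(N)^{[d]}$. A position $i\in\supp u_e$ is an \emph{entry} of $\mathbf u$, with \emph{component} $e$ and \emph{height} $u_e(i)$. It is a \emph{record} if $u_e(i)>u_e(i')$ for all $i'<i$. Erasing an entry that is not a record gives another element of $\FIN_k(N)^{[d]}$, with the same records. We call a coloring \emph{$j$-stable} if it is unchanged whenever we erase a non-record entry of height at most $j$. Every coloring is $0$-stable.

\begin{lem}\label{step}
Let $1\le j\le k$ and $n\ge A(kN,kd+1,r)$. If $c$ is a $(j-1)$-stable $r$-coloring of $\FIN_k(n)^{[d]}$, then $c^{\mathbf x}$ is $j$-stable for some block sequence $\mathbf x$ of length $N$.
\end{lem}

\begin{proof}
Code a $d$-tuple by the word that shows the pair (component, height) at each entry and is blank elsewhere. This uses $kd+1$ letters. Extend $c$ arbitrarily to all words, and take the sets $(s_i)_{i<kN}$ given by Lemma \ref{runs}. Let $\mathbf y=(k1_{s_i})_{i<kN}$ and $c'=c^{\mathbf y}$. Then:
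\begin{itemize}
\item[(a)] $c'$ is $(j-1)$-stable;
\item[(b)] $c'$ is unchanged if we erase an entry whose height equals that of the preceding entry in the same component.
\end{itemize}
For (a), note that if $i$ is a non-record entry of $\mathbf v$, then all points of $s_i$ are non-record entries of $\mathbf y(\mathbf v)$ of the same height. Property (b) is the conclusion of Lemma \ref{runs}.

Define the descending staircases $z_i\in\FIN_k(kN)$, $i<N$, by $z_i(ki+t)=k-t$ for $t<k$, with $z_i=0$ elsewhere. By \eqref{compose}, it is enough to show that $(c')^{\mathbf z}$ is $j$-stable. An entry $i$ of $\mathbf u$ of height $h$ becomes, in $\mathbf z(\mathbf u)$, a staircase $h,h-1,\ldots,1$ starting at position $ki$. The records of $\mathbf z(\mathbf u)$ are the positions $ki$ for which $i$ is a record of $\mathbf u$.

Let $i$ be a non-record entry of $\mathbf u$ of height $h\le j$, and let $\mathbf u'$ be the result of erasing it. The tuples $\mathbf z(\mathbf u)$ and $\mathbf z(\mathbf u')$ have the same records. Erase from each of them all non-record entries of height less than $j$, and call the results $\mathbf v$ and $\mathbf v'$. By (a), it remains to show that $c'(\mathbf v)=c'(\mathbf v')$.

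If $h<j$, then $\mathbf v=\mathbf v'$. If $h=j$, then $\mathbf v'$ is $\mathbf v$ with the single entry $ki$, of height $j$, erased. Since $i$ is not a record, its component of $\mathbf u$ has an earlier entry of height at least $j$. Let $i'$ be the last one. The staircase of $i'$ contains an entry of height $j$. All entries of $\mathbf z(\mathbf u)$ strictly between that entry and $ki$ are non-records of height less than $j$, so they are absent from $\mathbf v$. Thus the entry preceding $ki$ in $\mathbf v$ has height $j$, and (b) applies.
\end{proof}

\begin{prop}\label{recursion}
Suppose that $L_k\ge R_{kd}(km,r)$ and that $L_{j-1}\ge A(kL_j,kd+1,r)$ for $1\le j\le k$. Then $g_{k,d}(m,r)\le L_0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{step} for $j=1,\ldots,k$. By \eqref{compose}, it is enough to consider a $k$-stable coloring $c$ of $\FIN_k(L_k)^{[d]}$.

For $a=\{a_0<\dots<a_{kd-1}\}\subseteq L_k$, let $\mathbf u_a$ be the $d$-tuple whose $e$-th component takes the values $1,\ldots,k$ at $a_{ke},\ldots,a_{ke+k-1}$ and vanishes elsewhere. Choose $H=\{h_0<\dots<h_{km-1}\}$ homogeneous for the coloring $a\mapsto c(\mathbf u_a)$. For $i<m$, let $x_i$ take the values $1,\ldots,k$ at $h_{ki},\ldots,h_{ki+k-1}$ and vanish elsewhere.

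The nonzero values of $T^lx_i$ are $1,\ldots,k-l$, in this order. So an element of $\langle x_i\rangle_{i<m}$ is a succession of ascending staircases that start at $1$, one of which reaches $k$. Its records therefore have heights exactly $1,\ldots,k$. Consequently, erasing all non-records from a member of $(\langle x_i\rangle_{i<m})^{[d]}$ gives $\mathbf u_a$ for some $a\subseteq H$. Since $c$ is $k$-stable, it is constant on $(\langle x_i\rangle_{i<m})^{[d]}$.
\end{proof}

\section{Upper bounds for the finite $\FIN_k$ Theorem}\label{upper}

We first estimate the numbers in Lemma \ref{runs}.

\begin{lem}\label{Abound}
If $2\le q,r\le M$, then $A(M,q,r)\le f_3(3M-1)$.
\end{lem}

\begin{proof}
For $1\le i\le M$ put $N_i=A(i,q,r^{q^{M-i}})$ and $z_i=M^2(N_i+1)+1$. By \eqref{Arec}, $N_{i+1}\le\rho^{2(2q)^{N_i}}$ with $\rho=r^{q^{M-1}}$. Since $\log_2\rho\le M^M$,
\[
1+N_i\log_2(2q)+\log_2\log_2\rho\le M^2(N_i+1)=z_i-1.
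\]
So $N_{i+1}\le B$, where $B=2^{2^{z_i-1}}$. As $2M^2+1\le z_i\le B$, we get
\[
z_{i+1}\le(2M^2+1)B\le B^2=2^{2^{z_i}}.
\]
Finally $z_1=2M^2+1\le f_3(M+1)$, and hence $N_M\le z_M\le f_3(3M-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L_k=R_{kd}(km,r)$ and $L_{j-1}=f_3(3kL_j-1)$. Coloring each $kd$-element subset of $r+kd-1$ by its least element shows that $L_k\ge r+kd$. Also $L_{j-1}\ge3kL_j$. So Lemma \ref{Abound} applies with $M=kL_j$ and $q=kd+1$, and Proposition \ref{recursion} gives $g_{k,d}(m,r)\le L_0$. Since $L_{j-1}\ge\max\{3k,4\}$,
\[
3kL_{j-1}\le L_{j-1}^2\le2^{L_{j-1}}=f_3(3kL_j).
\]
It follows that $L_0\le f_3^{(k)}(3kL_k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
The first bound follows from $R_1(m,r)=r(m-1)+1$. The tower bound of Erd\H os and Rado \cite{ER} implies that, for an absolute constant $C_0$,
\begin{equation}\label{ERbound}
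R_s(m,r)\le f_3\big(C_0(m+r)\big)\qquad(s\le m,\ r\ge2).
\end{equation}
Together with Theorem \ref{main}, this gives the second bound. The statements about classes follow, since $f_3^{(k+1)}(x)\le f_4(k+1+x)$.
\end{proof}

The table compares the earlier bounds with those proved here. Its last row is Theorem \ref{approx}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}
\hline
\textit{Numbers} & \textit{Variables} & \textit{Earlier bound} & \textit{New bound}\\
\hline
$g_1(m,r)$ & $m,r$ & tower of tower height & $f_3(3rm)$\\
$g_{1,d}(m,r)$ & $d,m,r$ & $\E^6$ & $\E^4$\\
$g_k(m,r)$, $k\ge2$ fixed & $m,r$ & $\E^6$ & $\E^4$\\
$g_k(m,r)$ & $k,m,r$ & $\E^7$ & $\E^5$\\
$g^{\pm}_k(m,r)$ & $k,m,r$ & $\E^7$ & $\E^4$\\
\hline
\end{tabular}
\end{center}

\section{Lower bounds for the finite $\FIN_k$ Theorem}\label{lowersec}

For $x\in\FIN_k(n)$ and $1\le j\le k$, let $p_j(x)$ be the least $i$ with $x(i)\ge j$. Both of our colorings are built from these positions.

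\begin{proof}[Proof of Theorem \ref{lower}(i)]
Let $n=g_{k,d}(m,r)$, and let $\varphi$ be an $r$-coloring of the $kd$-element subsets of $n$. Give $(u_e)_{e<d}$ the color $\varphi(\{p_j(u_e):1\le j\le k,\ e<d\})$ if this set has $kd$ elements, and the color $0$ otherwise. Take a block sequence $(x_i)_{i<m}$ on whose space this coloring is constant, and put $\alpha_i=p_k(x_i)$.

Given $i_0<\dots<i_{kd-1}<m$, let
\[
u_e=\sum_{t<k}T^{k-t-1}x_{i_{ke+t}}\qquad(e<d).
\]
The term with index $t$ has maximum $t+1$, so $p_{t+1}(u_e)=\alpha_{i_{ke+t}}$. Hence $\{\alpha_0,\ldots,\alpha_{m-1}\}$ is homogeneous for $\varphi$.
\end{proof}

The stepping-up lemma of Erd\H os and Hajnal (see \cite[Section 4.7]{GRS}) shows that for each $s\ge3$ there is $c_s>0$ with $R_s(m,2)\ge f_2^{(s-2)}(c_sm^2)$ for large $m$. Thus, when $kd\ge3$ and $m$ is large,
\[
g_{k,d}(m,2)\ge f_2^{(kd-2)}(c_{kd}m^2).
\]
The lower bound gains an exponential with each new level. In particular, for fixed $k$ no fixed iterate of $f_2$ bounds $g_{k,d}(m,2)$ as a function of $d$ and $m$.

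For part (ii) we use the fact that $T$ shifts the sequence of positions $p_j$. This lets us use a coloring of a shift graph, which we obtain by the digit method of Cole and Vishkin \cite{CV}. Colorings of shift graphs are applied to hypergraph Ramsey numbers in \cite{PRW}.

\begin{proof}[Proof of Theorem \ref{lower}(ii)]
Call a sequence \emph{proper} if consecutive terms are distinct. Let $n_0=6$ and $n_{i+1}=2^{n_i/2}$. For distinct $a,b<n_{i+1}$, put $\partial(a,b)=2\delta+\varepsilon$, where $\delta$ is the first binary place in which $a$ and $b$ differ and $\varepsilon$ is the digit of $a$ in that place. Then $\partial(a,b)<n_i$, and $\partial(a,b)\ne\partial(b,c)$ whenever $a\ne b$ and $b\ne c$. So applying $\partial$ to consecutive pairs turns a proper sequence in $n_{i+1}$ into a proper sequence in $n_i$ with one term fewer.

Let $t=k-7\ge3$ and $n=f_3(t)$. By induction, $n_i\ge4f_3(i)$ and $n_{i+1}\ge f_3(i+1)^2$ for all $i$. Since $f_3(t)\ge t+7=k$, we have $kn\le n_t$, and we identify $n\times k$ with a subset of $n_t$. For $x\in\FIN_k(n)$ put
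\[
a_j(x)=\big(p_j(x),\ x(p_j(x))-j\big)\in n\times k\qquad(1\le j\le k).
\]
The second coordinate makes this sequence proper. Applying $\partial$ to it $t$ times gives a proper sequence $b_1(x),\ldots,b_7(x)$ in $\{0,\ldots,5\}$. Here $b_j$ is a function of $a_j,\ldots,a_{j+t}$, and the function does not depend on $j$. Color $x$ according to whether $b_1(x)<b_2(x)$.

Let $x<y$. If $j+l\le k$, then $a_j(T^lx+y)=a_{j+l}(x)$. So for $0\le l\le5$, the color of $T^lx+y$ tells whether $b_{l+1}(x)<b_{l+2}(x)$. If these six elements of the space of $(x,y)$ had the same color, then $b_1(x),\ldots,b_7(x)$ would be strictly monotone. This is impossible in $\{0,\ldots,5\}$.
\end{proof}

\section{Bounds for the approximate theorem}\label{signed}

Let $\FIN_{\pm k}(n)$ be the set of functions $n\to\{-k,\ldots,k\}$ that take the value $k$ or $-k$. Now $T$ moves each nonzero value one step towards $0$, and the space of a block sequence consists of the sums $\sum_{i<m}\pm T^{l_i}x_i$ with $0\le l_i\le k$ and $\min_il_i=0$. A set is \emph{approximately monochromatic} if there is a color such that each member of the set is within distance $1$, in the supremum norm, of an element of $\FIN_{\pm k}(n)$ of that color. Let $g_k^{\pm}(m,r)$ be the least $n$ such that every $r$-coloring of $\FIN_{\pm k}(n)$ admits a block sequence of length $m$ whose space is approximately monochromatic.

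We adapt the proof of the finite stabilization principle by Odell, Rosenthal and Schlumprecht \cite{ORS}, in the form given for the positive sphere in \cite[Section 4]{OA}. That proof combines Ramsey's Theorem with a self-similar vector. Here we give the vector signs, and then round its values so that the error is at most $1$.

In this section words have integer letters, juxtaposition denotes concatenation, and $T$ and negation act on each letter. Write $v\approx_Dv'$ if, by inserting and deleting zeros, $v$ and $v'$ can be turned into words of equal length whose corresponding letters differ by at most $D$. We use the following facts.
\begin{itemize}
\item[(i)] If $v\approx_Dv'$ and $v'\approx_{D'}v''$, then $v\approx_{D+D'}v''$. Indeed, further zeros can be inserted in both pairs until the two versions of $v'$ agree.
\item[(ii)] If $v\approx_Dv'$ and $w\approx_Dw'$, then $vw\approx_Dv'w'$ and $-v\approx_D-v'$.
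\item[(iii)] $Tv\approx_1v$.
\end{itemize}

\begin{lem}\label{word}
For $k\ge1$ and $m\ge2$ there is a word $W$ with nonzero letters in $\{-k,\ldots,k\}$, containing the letter $k$ and of length at most $4\cdot3^{12k\lceil\log_2m\rceil}$, such that
\[
(\pm T^{l_0}W)\cdots(\pm T^{l_{m-1}}W)\approx_1W
\]
for all choices of signs and all $l_i\in\{0,\ldots,k\}$ with $\min_il_i=0$.
\end{lem}

\begin{proof}
Let $u_0=(0)$ and $u_{j+1}=(-u_j)\,u_j^+\,(-u_j)$, where $u_j^+$ is $u_j$ with $1$ added to its middle letter. Then $u_j$ has length $3^j$, its middle letter is $j$, and no letter exceeds $j$ in absolute value. By induction, $Tu_{j+1}$ is obtained from $u_j$ by replacing each letter $h$ with $(0,h,0)$. So $Tu_{j+1}\approx_0u_j$.

Fix $j\ge1$, and write $a=u_j$ and $b=-u_j$. Then
\[
a\approx_1(-u_{j-1})\,u_{j-1}\,(-u_{j-1})\approx_1bab.
\]
So $a\approx_2bab$, and by negation $b\approx_2aba$. It follows that
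\[
a^2\approx_2baba\approx_2b^2\qquad\text{and}\qquad a\approx_2bab\approx_2b^2ab^2\approx_4a^5.
\]
Put $w_j=(u_j)^4$. We have shown that $-w_j\approx_4w_j$ and $(\pm u_j)^5\approx_8\pm u_j$, and both statements are trivial for $j=0$.

Next we claim that, for any signs,
\begin{equation}\label{pair}
(\pm w_i)(\pm w_j)\approx_{12}w_{\max\{i,j\}}.
\end{equation}
Suppose that $i\ge j$. Then $w_i=v\,(\epsilon u_j)$ for some word $v$ and sign $\epsilon$, and
\[
(\pm w_i)(\pm w_j)\approx_4w_i(\epsilon w_j)=v(\epsilon u_j)^5\approx_8w_i.
\]
The case $i<j$ is symmetric, because $w_j$ begins with $\pm u_i$.

Let $t=\lceil\log_2m\rceil$ and $D=12t$. Add copies of the zero word $w_0$ to reach $2^t$ factors, and apply \eqref{pair} to consecutive pairs in $t$ rounds. This gives
\begin{equation}\label{product}
(\pm w_{j_0})\cdots(\pm w_{j_{m-1}})\approx_Dw_{\max_ij_i}.
\end{equation}

Define $\pi(h)=\operatorname{sgn}(h)\lfloor|h|/D\rfloor$. This map is odd, it satisfies $\pi\circ T^D=T\circ\pi$, and $|\pi(h)-\pi(h')|\le1$ whenever $|h-h'|\le D$. Let $W$ be $\pi(w_{Dk})$ with its zeros deleted. Then $T^lW\approx_0\pi(w_{D(k-l)})$ for $0\le l\le k$. Applying $\pi$ to \eqref{product}, with $j_i=D(k-l_i)$, proves the lemma.
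\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $W$ be given by Lemma \ref{word} and let $L$ be its length. We show that
\[
g_k^{\pm}(m,r)\le n,\qquad\text{where }n=R_L\big((mL+1)(L+1),r\big).
\]
Since $L\le m^{O(k)}$, the theorem then follows from \eqref{ERbound}.

For an $L$-element set $a\subseteq n$, let $W_a\in\FIN_{\pm k}(n)$ spell $W$ on $a$ and vanish elsewhere. Given an $r$-coloring $c$, choose a set $H$ of size $(mL+1)(L+1)$ that is homogeneous for $a\mapsto c(W_a)$. Mark $mL$ points of $H$, leaving at least $L$ unmarked points of $H$ before the first, after the last, and between any two. Divide the marked points into sets $a_0<\dots<a_{m-1}$ of size $L$, and put $x_i=W_{a_i}$.

Let $x$ belong to the space of $(x_i)_{i<m}$. Its nonzero values spell a word $v$ with $v\approx_1W$. Fix versions of $v$ and $W$ that witness this. Place each letter of $W$ that faces a nonzero letter of $v$ at the position which that letter occupies in $x$. The remaining letters of $W$ face zeros, and there is room to place them, in the correct order, at unmarked points of $H$. We obtain a set $a\subseteq H$ with $\|x-W_a\|_\infty\le1$. All such $W_a$ have the same color.
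\end{proof}

Applying Theorem \ref{approx} to the coloring $x\mapsto c(|x|)$ shows that the same bound holds for colorings $c$ of $\FIN_k(n)$, if an error of $1$ is allowed.

\section{Conclusions}

For each fixed $k$, Corollary \ref{classes} and Theorem \ref{lower} determine the Grzegorczyk class of the multidimensional theorem. They do not determine the growth in $k$. For $k\ge10$ we have
\[
f_3(k-7)<g_k(2,2)\le f_3^{(k+1)}(Ck)
\]
with $C$ an absolute constant. So the lowest class containing a bound for $g_k(m,r)$ is $\E^4$ or $\E^5$, and we have not been able to decide which. We expect it to be $\E^4$, as it is at most for the approximate theorem.

Each level costs a tower in our proof because the sets of Lemma \ref{runs} are chosen one after another, and each choice takes two logarithms of the remaining length. Shelah's proof of the Hales--Jewett Theorem \cite{Sh} likewise spends a tower on each letter, and it too gives a bound in $\E^5$. We also do not know whether $g_k(m,r)$ has a bound in $\E^3$ when $k$ is fixed. For $k=1$, such a bound would improve Taylor's tower bound for the disjoint unions theorem.

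\end{document}
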